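\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{teoA}{Theorem A}
\newtheorem*{teoB}{Theorem B}
\newtheorem*{teoC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\newtheorem*{question}{Question}

\newcommand{\LL}{\mathcal L}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\dcll}{\operatorname{dcl}_{\LL}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\bG}{\mathbf G}
\newcommand{\inv}{^{-1}}

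\begin{document}

\title[Interpretable groups in dense pairs]{Interpretable groups and fields in dense pairs of topological fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Model Theory, Dense Pairs, Imaginaries, Interpretable Groups}
\subjclass{03C64, 03C60}

\begin{abstract}
Let $(M,E)$ be a dense pair of o-minimal or $p$-adically closed fields. We show that every infinite field interpretable in the pair is definably isomorphic to a finite extension of $M$ or of $E$. Every interpretable group is locally an extension of a Lie group of $E$ by the quotient of a Lie group of $M$ by a small central subgroup.

In the o-minimal case, every interpretable group is linear modulo a virtually nilpotent subgroup. Modulo its solvable radical, it is virtually the product of a semialgebraic group over $M$ and one over $E$.
\end{abstract}

\maketitle

\section*{Introduction}

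Fields with a predicate for a dense elementary subfield are among the oldest examples of tame expansions. Their study began with the completeness theorems of Robinson \cite{Ro59} for real closed fields and of Macintyre \cite{Ma75} for $p$-adically closed fields. Van den Dries \cite{vD98} described the definable sets in a dense pair $(M,E)$ of o-minimal structures, and Berenstein, Dolich and Onshuus \cite{BDO11} gave a common framework for both cases. Such a pair defines no new open sets \cite{DMS10,BH12,BM21}, but it interprets many new groups, such as
\[ M/E,\qquad M^\times/E^\times,\qquad (M/E)\rtimes E^\times. \]
None of these is in definable bijection with a set of tuples, and the quotient topology on $M/E$ is trivial.

Earlier work on groups in dense pairs concerns groups of tuples. Eleftheriou, G\"unayd\i n and Hieronymi \cite{EGH20} proved that the group law is given by a function of the reduct around generic points, off a set of smaller large dimension. This says nothing about \emph{small} groups, those internal to $E$. Baro and Martin-Pizarro \cite{BM21} treated small groups by the method of Hrushovski and Pillay \cite{HP94}, and showed that they are locally algebraic in pairs of real closed fields. Eleftheriou characterised the groups coming from the reduct \cite{El18}, and embedded the groups definable in the structure induced on $E$ in o-minimal groups \cite{El20}. Fields definable in that weakly o-minimal structure are classified by \cite[Theorem 6.1]{AHHJP}.

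We deal here with all interpretable groups and fields. By an \emph{o-minimal field} we mean an o-minimal expansion of a real closed field. For a single field, the first result is due to Otero, Peterzil and Pillay \cite{OPP96} in the o-minimal case and to Halevi, Hasson and Peterzil \cite{HHP22} in the $p$-adic case.

\begin{teoA}
Let $(M,E)$ be a dense pair of o-minimal fields or of $p$-adically closed fields. Every infinite field interpretable in $(M,E)$ is definably isomorphic to a finite extension of $M$ or of $E$.
\end{teoA}

In Section \ref{S:ss} we extend to pairs the structure theory of Peterzil, Pillay and Starchenko \cite{PPS00}. For an algebraic group $\bG$ over a real closed field $F$, let $\bG(F)^0$ be the semialgebraic identity component of $\bG(F)$.

\begin{teoB}
Let $G$ be a group interpretable in a dense pair $(M,E)$ of o-minimal fields.
\begin{enumerate}
\item There is a definable homomorphism $G\to\GL_n(M)\times\GL_m(E)$ whose kernel has a subgroup of finite index which is nilpotent of class at most $2$.
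\item The group $G$ has a largest solvable normal subgroup $R$, which is definable. A subgroup of finite index of $G/R$ is definably isomorphic to
\[ \bG_1(M)^0\times\bG_2(E)^0, \]
where $\bG_1$ and $\bG_2$ are semisimple algebraic groups over $M$ and $E$.
\item If $G$ is infinite, non-abelian and definably simple, then it is definably isomorphic to $\bG(F)^0$, where $F$ is $M$ or $E$ and $\bG$ is an $F$-simple algebraic group.
\end{enumerate}
\end{teoB}

For proper pairs of algebraically closed fields, Blossier and Martin-Pizarro \cite{BlM14} proved that an interpretable group is, up to isogeny, an extension of the $E$-points of an algebraic group by the quotient of an algebraic group by the $E$-points of a subgroup. Their proof rests on stability and on Pillay's description of the imaginaries \cite{Pi07}. In Section \ref{S:frames} we obtain the counterpart for dense pairs. Like the theorems of \cite{HP94} and \cite{BM21}, it is local, and we state it in a saturated pair.

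\begin{teoC}
Let $G$ be a group interpretable in a dense pair $(M,E)$ of o-minimal fields or of $p$-adically closed fields. There are a type-definable subgroup $\nu$ of $G$ and an exact sequence of relatively definable homomorphisms
\[ 1\longrightarrow Z\longrightarrow H\longrightarrow\nu\longrightarrow K\longrightarrow1, \]
where $H$ and $K$ are infinitesimal Lie groups definable in the reducts $M$ and $E$, respectively, and $Z$ is small and central in $H$.

The group $\nu$ is an infinitesimal neighbourhood of the identity: every definable map from $M^i\times E^j$ to $G$ is generically continuous with respect to it (see Theorem \ref{T:local}). In the o-minimal case, every definable subgroup containing $\nu$ has finite index.
\end{teoC}

We do not classify imaginaries. Instead, we slice an equivalence class with independent parameters until it becomes small, and show that a slice of maximal dimension carries a local group $H$ definable in the reduct. The resulting map $H\to G$ need not be injective on any neighbourhood of the identity. However, every other local group mapping to $G$ factors uniquely through it, and this is enough to differentiate the endomorphisms of $G$.

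Linearising through such differentials is the method of \cite{OPP96,PPS00}, and the use of infinitesimal subgroups to avoid elimination of imaginaries is inspired by \cite{HHP22}. The slicing is related to \cite{Ga05,Pi07}. The construction also applies to other dense predicates, such as Mann groups (Section \ref{S:other}).

\section{Generic points and charts}\label{S:charts}

Throughout, $T$ is a complete theory in a language $\LL$. It is either the theory of an o-minimal field or the theory of $\mathbb Q_p$ in the ring language.

\begin{fact}[see \cite{vDbook,vD84,SvD88,CDL17}]\label{F:T}
Let $F$ be a model of $T$.
\begin{enumerate}
\item The theory $T$ has Skolem functions, and its definable closure $\dcll$ satisfies exchange. A definable subset of $F^n$ has dimension $n$ if and only if it has interior. If $X$ is definable and non-empty, then $\dim(\overline X\setminus X)<\dim X$.
\item If $a\in F^n$ is independent over $A$, then every $A$-definable set containing $a$ is a neighbourhood of $a$, and every $A$-definable map defined at $a$ is $C^1$ near $a$.
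\item A definable $C^1$-map whose differential vanishes on a non-empty open set is constant on some non-empty open subset of it.
\end{enumerate}
\end{fact}

We will apply one construction to both fields of a pair, so we begin abstractly. We work in a monster model of some complete theory, with its imaginary sorts, so that \emph{definable} means interpretable with parameters. Models are elementary substructures of the monster. Models and parameter sets have cardinality below its degree of saturation.

Fix a $\emptyset$-definable model $F$ of $T$ and a $\emptyset$-definable, possibly empty, set $P\subseteq F$. The prefix $\LL$ refers to the $\LL$-structure $F$, and $\LL_A$ allows parameters from $A\cap F$. A set is \emph{$F$-internal} if it is the image of a definable subset of some $F^r$ under a definable map, and likewise for $P$.

\begin{definition}
A \emph{base} is the union of a model and a subset of $F$. For a base $A$, set
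\[ \scl(A)=\dcll\big((A\cap F)\cup P\big). \]
A tuple of $F$ is \emph{generic} over $A$ if it is $\dcll$-independent over $\scl(A)$. A definable subset of $F^n$ is \emph{small} if it is contained in $\scl(A)^n$ for some base $A$.
\end{definition}

Being generic over $A$ is a partial type over $A$. A base is always assumed to define the sets under discussion.

\begin{definition}\label{D:tame}
We say that $(F,P)$ is \emph{generically tame} if the following hold for every base $A$.
\begin{enumerate}
\item[(G1)] Every non-empty open subset of $F$ contains an element generic over $A$.
\item[(G2)] If $a$ is generic over $A$ and lies in an $A$-definable set $X$, then $X$ contains all points generic over $A$ in some neighbourhood of $a$.
\end{enumerate}
\end{definition}

\medskip
{\bf Until the end of Section \ref{S:Lie}, we assume that $(F,P)$ is generically tame.}
\medskip

Let $N$ be a model and $a\in F^n$ a tuple in $N$. The \emph{monad} $\mu(a)=\mu_N(a)$ is the intersection of the $N$-definable open boxes containing $a$. It is open, and $a$ is its only point in $N$. If $a$ is generic over a base $A\subseteq N$, then every $\LL_A$-formula true of $a$ holds throughout $\mu(a)$, by Fact \ref{F:T}(2).

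\begin{lemma}\label{L:basic}
Let $A$ be a base and $N$ a model.
\begin{enumerate}
\item The points generic over $A$ are dense in $F^n$. If $a$ is generic over $A$ and $Aa\subseteq N$, then every point of $\mu_N(a)$ which is generic over $A$ realises $\tp(a/A)$. Hence $a$ has $A$-conjugates generic over any larger base.
\item An $A$-definable small set lies in $\scl(A)^n$. In particular $F\cap\dcl(A)\subseteq\scl(A)$.
\item If $x$ is generic over $N$, then $\dcll(Nx)\cap\scl(N)\subseteq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Density follows from (G1), one coordinate at a time. Let $X$ be $A$-definable and contain $a$. By (G2) and compactness, there are a box $V$ around $a$ and an $A$-definable set $D$ containing all points generic over $A$ with $V\cap D\subseteq X$. We can choose $V$ over $N$, which gives (1).

If a coordinate of a point of an $A$-definable set is generic over $A$, then it has conjugates generic over any base, so the set is not small. This proves (2). For (3), note that $x$ is $\dcll$-independent from $P$ over $N\cap F$.
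\end{proof}

Let $y$ be an imaginary. A tuple $a$ of $F$ is \emph{small over} $Ay$ if it lies in an $Ay$-definable small set. In that case $a\in\scl(A')$ for every base $A'\supseteq A$ with $y\in\dcl(A')$. Conversely, if all realisations of $\tp(a/Ay)$ lie in $\scl(A')$ for some base $A'$, then $a$ is small over $Ay$, by compactness.

\begin{definition}
A \emph{chart} of $y$ over $A$ is a tuple $a$, generic over $A$, such that $y\in\dcl(Aa)$ and $a$ is small over $Ay$. The \emph{dimension} $\dim_F Y$ of an $F$-internal set $Y$ is the largest length of a chart of an element of $Y$ over some base.
\end{definition}

If $Y$ is the image of a subset of $F^r$, then $\dim_FY\le r$, since $y\in\dcl(Ab)$ forces every chart of $y$ into $\scl(Ab)$.

To \emph{enlarge $A$ freely} means to add to it elements of $P$, and tuples which are generic over $A$ together with the tuples under consideration. Generic tuples then remain generic and charts remain charts.

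\begin{lemma}\label{L:slice}
Let $y\in\dcl(Ab)$, where $b$ is a tuple of $F$. There are a tuple $t$ generic over $Ab$, a tuple $a$ generic over $At$ and a tuple $q$ of $P$ such that $y\in\dcl(Atqa)$ and $a$ is small over $Aty$. In particular, $y$ has a chart after enlarging $A$ freely.
\end{lemma}

\begin{proof}
Among the conjugates of $b$ over $Ay$, choose $b'$ of largest $\scl$-dimension over $Ab$. Let $t$ be a subtuple of $b'$ which is an $\scl$-basis of $b'$ over $Ab$. Every conjugate of $b'$ over $Aty$ contains $t$, so it lies in $\scl(Abt)$ by maximality. Thus $b'$ is small over $Aty$. Let $a$ be a subtuple which is a basis of $b'$ over $At$, and choose $q$ in $P$ with $b'\in\dcll(Atqa)$. Since $y\in\dcl(Ab')$, we are done.
\end{proof}

\begin{lemma}\label{L:product}
Let $G$ be an $F$-internal group of dimension $n$. Suppose that $g\in G$ has a chart $a$ of length $n$ over $A$, and that $g'\in G\cap\dcl(Ab)$, where $(a,b)$ is generic over $A$. Then every chart $c$ of $gg'$ or of $g'g$ over $A$ has length $n$, and $\scl(Aab)=\scl(Acb)$.
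\end{lemma}

\begin{proof}
The product lies in $\dcl(Aab)$, so $c\in\scl(Aab)$. Also $g\in\dcl(Acb)$, so $a\in\scl(Acb)$. Hence $c$ has length at least $n$, and $n$ is maximal.
\end{proof}

\section{The Lie part of a group}\label{S:Lie}

\begin{definition}
Let $N$ be a model. A map on a monad $\mu_N(a)$ is \emph{smooth} if it is the restriction of an $\LL_N$-definable map which is $C^1$ near $a$. A \emph{local Lie group} is a monad $H=\mu_N(e)$ with a group law, with identity $e$, whose multiplication and inversion are smooth. A \emph{local homomorphism} from $H$ to a definable group is a homomorphism which is the restriction of an $N$-definable map.
\end{definition}

Enlarging $N$ replaces $H$ by a subgroup with the same germ at $e$. We do so without changing notation, and all statements about monads are meant for sufficiently large $N$.

By compactness, a local homomorphism $\eta$ has a \emph{domain}: a definable open box $U$ around $e$ such that the group laws and the multiplicativity of $\eta$ hold for all words of length at most ten in $U$. We say that $\eta$ has \emph{small kernel} if $\eta\inv(1)$ meets some neighbourhood of $e$ in a small set, and we then take $U\inv U$ inside that neighbourhood. In this case every $u\in U$ generic over a base defining these data is a chart of $\eta(u)$.

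\begin{theorem}\label{T:Lie}
Let $G$ be an $F$-internal group of dimension $n$. There are a local Lie group $H\subseteq F^n$ and a local homomorphism $\eta:H\to G$ with small kernel.
\end{theorem}

\begin{proof}
Choose $g_1\in G$ with a chart $a_1$ of length $n$ over a base $A$. Take $A$-conjugates $(g_2,a_2)$ and $(g_3,a_3)$ of $(g_1,a_1)$ such that $(a_1,a_2,a_3)$ is generic. Enlarging $A$ freely, we find charts $a_{12}$, $a_{23}$ and $a_{123}$ of $g_1g_2$, $g_2g_3$ and $g_1g_2g_3$. By Lemma \ref{L:product}, they have length $n$. After adding some elements of $P$ to $A$, in each of the triples
\[ (a_1,a_2,a_{12}),\quad (a_2,a_3,a_{23}),\quad (a_{12},a_3,a_{123}),\quad (a_1,a_{23},a_{123}) \]
any two entries are jointly generic and $\LL_A$-define the third.

Let $N$ contain $A$ and these tuples. The four triples give smooth binary operations $\alpha$, $\beta$, $\gamma$ and $\delta$ between the corresponding monads. Each can be solved uniquely and smoothly for either variable. The identity
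\[ \gamma(\alpha(x,y),z)=\delta(x,\beta(y,z))\tag{$*$} \]
holds at the generic point $(a_1,a_2,a_3)$, hence on its whole monad.

We follow the classical solution of $(*)$ for quasigroups \cite{ABH60}. Let $\Phi(x,y,z)$ be the common value of both sides. Identify the other five monads with $H=\mu(a_{123})$ through the smooth bijections
\[ \Phi(\cdot,a_2,a_3),\quad\Phi(a_1,\cdot,a_3),\quad\Phi(a_1,a_2,\cdot),\quad\gamma(\cdot,a_3),\quad\delta(a_1,\cdot). \]
All six centres become $e=a_{123}$. Now $\alpha(x,y)=\Phi(x,y,e)$ and $\beta(y,z)=\Phi(e,y,z)$, so $e$ is a two-sided identity for $\alpha$ and $\beta$. Substituting $e$ for $z$, $y$ and $x$ in turn in $(*)$ gives $\alpha=\delta=\gamma=\beta$. Thus $(*)$ is the associative law, and $H$ is a local Lie group.

Let $f_1$, $f_2$ and $f$ be $A$-definable maps sending $a_1$, $a_2$ and $a_{12}$ to $g_1$, $g_2$ and $g_1g_2$, and view them as partial maps on $H$. By Lemma \ref{L:basic}(1),
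\[ f_1(x)f_2(y)=f(xy) \]
whenever $(x,y)$ is generic over $N$. The same holds if one of $x$, $y$ is $e$ and the other is $e$ or generic over $N$, since in the original coordinates such a pair is generic over $A$. For generic $(x,y)$ we deduce $f(xy)=f(x)f(e)\inv f(y)$. Hence $\eta_0(x)=f(x)f(e)\inv$ is multiplicative on generic pairs.

As in Weil's theorem on group chunks, define for every $x\in H$
\[ \eta(x)=\eta_0(xu)\,\eta_0(u)\inv,\qquad\text{where $u\in H$ is generic over $Nx$.} \]
To see that $u$ is irrelevant, it suffices to compare two choices $u$ and $u'$ which are jointly generic over $Nx$. Put $v=u\inv u'$. Then $\eta_0(xu')=\eta_0(xu)\eta_0(v)$ and $\eta_0(u')=\eta_0(u)\eta_0(v)$, as required. Computing $\eta(y)$ with $u$ and $\eta(x)$ with $yu$ shows that $\eta$ is a homomorphism. It agrees with $\eta_0$ at generic points. Its graph is type-definable over $N$, so it is the restriction of an $N$-definable map.

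Finally, let $x\in\ker\eta$ and let $u\in H$ be generic over $Nx$. Since $a_{12}$ is a chart, the generic point $xu$ is small over $N\eta(xu)=N\eta(u)$. Thus $x\in\scl(Nu)$, and exchange gives $x\in\scl(N)$. By compactness the kernel is small.
\end{proof}

We call $(H,\eta)$ the \emph{Lie part} of $G$ over $F$, and fix a domain $U$. Corollary \ref{C:universal} will show that it is unique up to smooth isomorphism.

\begin{prop}\label{P:lift}
\begin{enumerate}
\item Two smooth maps $\psi,\psi':\mu(b)\to H$ are equal if $\eta\psi$ and $\eta\psi'$ agree at all points generic over $N$.
\item Let $A$ be a base defining $H$, $\eta$ and $U$. Let $f$ be an $A$-definable map to $G$, defined at a point $b$ generic over $A$. There is a smooth map $\psi:\mu(b)\to H$ such that
\[ f(b')=\eta(\psi(b'))\,f(b)\quad\text{for all $b'\in\mu(b)$ generic over $N$.} \]
\end{enumerate}
\end{prop}

\begin{proof}
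(1) For generic $x$, the point $\psi(x)\inv\psi'(x)$ lies in $\ker\eta\subseteq\scl(N)^n$ and in $\dcll(Nx)$. By Lemma \ref{L:basic}(3) it lies in $N$, so it equals $e$. Generic points are dense, and we conclude by continuity.

(2) Choose $u\in U$ generic over $Ab$. After enlarging $A$ freely, $\eta(u)f(b)$ has a chart $c$, say $\eta(u)f(b)=h(c)$ with $h$ definable over $A$. By Lemma \ref{L:product}, we may assume that $c=\lambda(u,b)$ and $u=\lambda'(c,b)$ for $\LL_A$-definable maps $\lambda$ and $\lambda'$. Let $N$ contain $Aub$. For $b'\in\mu(b)$, let $u'\in\mu(u)$ be the solution of
\[ \lambda(u',b)=\lambda(u,b'). \]
It depends smoothly on $b'$. If $b'$ is generic over $N$, then $u$ is generic over $Abb'$. So is $u'$, which is $\LL$-interdefinable with $u$ over $Abb'$. Hence $(u,b')$ and $(u',b)$ both realise $\tp(u,b/A)$, and
\[ \eta(u)f(b')=h(\lambda(u,b'))=h(\lambda(u',b))=\eta(u')f(b). \]
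Set $\psi(b')=u\inv u'$.
\end{proof}

\begin{cor}\label{C:universal}
\begin{enumerate}
\item Every local homomorphism $\phi:H'\to G$ equals $\eta\psi$ for a unique smooth map $\psi:H'\to H$, and $\psi$ is a homomorphism.
\item The kernel of $\eta$ is central in $H$.
\item Suppose that $\dcll(P)$ is dense in $F$ and $P$ is infinite. For every definable neighbourhood $V\subseteq U$ of $e$, there is a $P$-internal set $S$ with $G=\eta(V)S$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply Proposition \ref{P:lift}(2) to $\phi$ at a generic point $b$ of a domain of $\phi$. As $\phi(v)=\phi(vb)\phi(b)\inv$, we obtain a smooth $\psi$ with $\phi(v)=\eta\psi(v)$ for generic $v\in H'$. By Proposition \ref{P:lift}(1), $\psi$ is unique, and $\psi(vw)=\psi(v)\psi(w)$ on $H'\times H'$. The homomorphisms $\phi$ and $\eta\psi$ agree on the generic points, which generate $H'$.

(2) Let $Y$ be the $\LL$-definable set of points of $U$ which commute with some neighbourhood of $e$. If $z\in U$ and $\eta(z)=1$, then conjugation by $z$ and the identity both lift $\eta$, so $z\in Y$ by (1). Choose $x\in Y$ of maximal $\LL$-dimension over the parameters. Let $B$ be a box around $e$ commuting with $x$, whose radius is $\LL$-independent from $x$. By the frontier inequality in Fact \ref{F:T}(1), all points of $Y$ near $x$ commute with $B$. If $z\in\ker\eta$ is close to $e$, then $xz$ is such a point, so $z$ commutes with $B$.

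(3) We may assume $V=V\inv$. Fix a base $A$ defining all the data and a sequence $(u_i)_{i<\omega}$ generic over $A$. Write a given $g\in G$ as $f(b)$, where $b$ is generic over $A$ and $f$ is definable over $A$ and elements of $P$. By Proposition \ref{P:lift}(2) and compactness, there are a neighbourhood $W$ of $b$ and a finite tuple $d$ such that $f(b')\in\eta(V)g$ for all $b'\in W$ generic over $Ad$. Some tuple $u$ of the $u_i$'s, of the same length as $b$, is generic over $Ad$. By density there is $q$ in $\dcll(P)$ with $u+q\in W$. Hence $g\in\eta(V)s$ for an element $s$ definable over $A$, the $u_i$'s and $P$. Compactness gives the result.
\end{proof}

If $\sigma$ is a definable endomorphism of $G$, then $\sigma\eta=\eta\psi_\sigma$ for a unique smooth endomorphism $\psi_\sigma$ of $H$. Put
\[ \sigma_*=d_e\psi_\sigma\in\Mat_n(F). \]
By uniqueness, $(\sigma\tau)_*=\sigma_*\tau_*$. If $\sigma$ varies in a definable family, the condition $\sigma_*=X$ is a disjunction of formulae, one for each possible $\LL$-formula defining $\psi_\sigma$. Since it is the graph of a function on the family, it is definable by compactness. In particular, conjugation yields a definable homomorphism
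\[ \Ad:G\to\GL_n(F). \]

\begin{lemma}\label{L:linear}
\begin{enumerate}
\item Two smooth homomorphisms between local Lie groups with the same differential at the identity are equal. In particular, $\sigma_*$ is the identity matrix if and only if $\sigma\eta=\eta$ near $e$.
\item Every local homomorphism $\phi:H\to\GL_r(F)$ is smooth. If its kernel is small, then $\phi$ and $d_e\phi$ are injective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given $\psi$ and $\psi'$, the map $\theta(x)=\psi(x)\psi'(x)\inv$ has differential $0$ at the identity and satisfies
\[ \theta(xy)=\psi(x)\,\theta(y)\,\psi'(x)\inv. \]
Hence $d\theta$ vanishes everywhere, so $\theta$ is constant near some point $x$, by Fact \ref{F:T}(3). The same formula now shows that $\theta(y)$ is trivial for $y$ near the identity.

(2) Let $b$ be a generic point of a domain of $\phi$ over a base $A$. After adding elements of $P$ to $A$, we have $\phi(b)=h(b)$ for an $\LL_A$-definable $h$, by Lemma \ref{L:basic}(2). The smooth map $v\mapsto h(vb)h(b)\inv$ agrees with $\phi$ at generic points. By continuity it is a homomorphism, so it equals $\phi$.

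If the kernel is small, then $\scl(Ab)=\scl(A\phi(b))$. We may thus assume that $b$ is $\LL_A$-definable from $n$ coordinates of $h(b)$ which are generic over $A$. Therefore $h$ has a $C^1$ left inverse near $b$.
\end{proof}

\begin{theorem}\label{T:rings}
An $F$-internal division ring $R$ with $\dim_FR>0$ is definably isomorphic to a finite-dimensional division algebra over $F$.
\end{theorem}

\begin{proof}
Let $(H,\eta)$ be the Lie part of $(R,+)$. Left multiplication by $r\in R$ lifts to an endomorphism $\psi_r$ of $H$; put $\rho(r)=d_e\psi_r$. By Proposition \ref{P:lift}(1), $\psi_{r+s}$ is the pointwise product of $\psi_r$ and $\psi_s$. The differential at $(e,e)$ of the multiplication of $H$ is addition. So $\rho:R\to\Mat_n(F)$ is a definable unital ring homomorphism. It is injective because $n>0$.

Apply Lemma \ref{L:linear} to $\phi=\rho\eta$, viewing vector groups as groups of unipotent matrices. The image $W$ of $d_e\phi$ has dimension $n$. The induced map from $H$ to $\Mat_n(F)/W$ has differential $0$, so $\phi(H)\subseteq W$. As $\phi$ is injective and $\LL$-definable near $e$, the subgroup $\rho(R)\cap W$ has dimension $n$ near $0$ and is thus open in $W$.

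Choose $v\neq0$ in this subgroup. For all $\lambda\in F$ close to $0$, the scalar matrix $\lambda=(\lambda v)v\inv$ lies in $\rho(R)$. Every element of $F$ is a quotient of two such $\lambda$'s. Hence $\rho(R)$ is an $F$-subalgebra of $\Mat_n(F)$.
\end{proof}

\section{Dense pairs and their fields}\label{S:pairs}

A \emph{dense pair} consists of a model $M$ of $T$ and a dense proper elementary substructure $E$. The conclusions of Theorems A and B descend to elementary substructures containing the parameters, so we may assume saturation.

\medskip
{\bf Until the end of Section \ref{S:frames}, the monster model is a dense pair $(M,E)$ of models of $T$.}
\medskip

Following \cite{BM21}, a set $A\subseteq M$ is \emph{special} if it is $\dcll$-independent from $E$ over $A\cap E$. Models are special. Every set becomes special after adding suitable elements of $E$. A special set $A$ remains special after adding elements of $E$, or a tuple independent over $A\cup E$.

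\begin{fact}[\cite{vD98,BDO11}, see {\cite[Section 1]{BM21}}; for (5), \cite{DMS10,BH12,BM21}]\label{F:pairs}
Let $A$ be special.
\begin{enumerate}
\item The type of $A$ is determined by its $\LL$-type and by which of its elements lie in $E$.
\item Every $A$-definable subset of $E^n$ is the trace of an $\LL_A$-definable subset of $M^n$.
\item We have $M\cap\dcl(A)=\dcll(A)$ and $E\cap\dcl(A)=\dcll(A\cap E)$.
\item The set $\dcll(A\cup E)$ is not all of $M$.
\item Every definable open subset of $M^n$ is $\LL$-definable.
\end{enumerate}
\end{fact}

\begin{lemma}
Both $(M,E)$ and $(E,\emptyset)$ are generically tame.
\end{lemma}

\begin{proof}
For $(M,E)$, we may assume that the base $A$ is special, since adding elements of $E$ does not affect genericity. Condition (G1) follows from Fact \ref{F:pairs}(4), translating by elements of $E$. By Fact \ref{F:pairs}(1), the type of a generic tuple over $A$ is determined by its $\LL$-type over $A$. Compactness and Fact \ref{F:T}(2) give (G2).

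For $(E,\emptyset)$, condition (G1) holds by saturation. Every base $A$ is special, so a tuple of $E$ independent over $A\cap E$ is independent over $A$. Now (G2) follows from Fact \ref{F:pairs}(2).
\end{proof}

Thus every definable group has a Lie part over $M$, and every $E$-internal group has also a Lie part over $E$. Smallness with respect to $(M,E)$ is the usual notion, while smallness with respect to $(E,\emptyset)$ is finiteness. A third kind of set remains.

\begin{definition}
A definable set is \emph{discrete} if it is the image of an open subset of some $M^r$ under a locally constant definable map.
\end{definition}

\begin{lemma}\label{L:discrete}
Let $Y$ be a set defined over a base $A$.
\begin{enumerate}
\item Suppose that for each $y\in Y$ there is an $A$-definable partial map $f$ from some $E^j$ to $Y$ such that $f\inv(y)$ has interior in $E^j$. Then $Y$ is discrete.
\item If $Y$ is discrete, then $Y$ and all its definable relations are interpretable in the $\LL$-structure $M$. If $T$ is o-minimal, then $Y$ is finite.
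\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restrict each $f$ to the open set where it is locally constant. By compactness, finitely many of these restrictions cover $Y$. Adding dummy variables and making the domains disjoint, we obtain a single locally constant surjection $f$ from an open subset of $E^r$. Let $O$ be the set of points of $M^r$ having a box neighbourhood $B$ such that $f$ is defined and constant on $B\cap E^r$. By density, $f$ extends to a locally constant map on $O$.

(2) Let $O\to Y$ be a locally constant surjection. The preimage of any definable subset of $Y^k$, including the diagonal, is open and hence $\LL$-definable. In the o-minimal case the map is therefore constant on each of the finitely many definably connected components of $O$.
\end{proof}

\begin{prop}\label{P:cosets}
Let $F$ be $M$ or $E$, and let $(H,\eta)$ be the Lie part over $F$ of an $F$-internal group $G$. Let $G_1$ be a definable subgroup containing $\eta(H)$. The space of cosets of $G_1$ is $E$-internal if $F=M$, and discrete if $F=E$.
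\end{prop}

\begin{proof}
By compactness $G_1$ contains $\eta(V)$ for some neighbourhood $V$ of $e$, so the first case is Corollary \ref{C:universal}(3). Let $F=E$, and let $A$ be a base defining the data. Any $g\in G$ has the form $f(b)$, with $f$ definable over $A$ and $b$ generic over $A$. By Proposition \ref{P:lift}(2), the $N$-definable set $f\inv(G_1g)$ contains a point generic over $N$. It therefore has interior, by Fact \ref{F:pairs}(2), and Lemma \ref{L:discrete}(1) applies.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $R$ be an infinite definable field. If $\dim_MR>0$, apply Theorem \ref{T:rings} over $M$. Otherwise the Lie part of $(R,+)$ is trivial, so $R$ is $E$-internal by Proposition \ref{P:cosets}. If $\dim_ER>0$, apply Theorem \ref{T:rings} over $E$. Otherwise $R$ is discrete, by Proposition \ref{P:cosets} again. This is impossible if $T$ is o-minimal. In the $p$-adic case, $R$ is interpretable in the pure field $M$ by Lemma \ref{L:discrete}(2). Every infinite field interpretable in a $p$-adically closed field is definably isomorphic to a finite extension of it \cite[Theorem 1]{HHP22}.
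\end{proof}

\section{Semisimple groups}\label{S:ss}

{\bf In this section, $T$ is o-minimal and $F$ is either $M$ or $E$.}
\medskip

Let $G$ be an $F$-internal group with Lie part $(H,\eta)$ over $F$ and domain $U$. Neither field of the pair is definably connected: for instance, every element of $M\setminus E$ cuts $E$ into two definable open sets. For subgroups, however, connectedness arguments still work.

\begin{lemma}\label{L:connected}
\begin{enumerate}
\item A definable subgroup of $G$ which contains $\eta(H)$ contains $\eta(U)$.
\item If $\bG$ is a linear algebraic group over $F$, every definable open subgroup of $\bG(F)$ contains $\bG(F)^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the set of $M$-points of the box $U$ in (1), and $\bG(M)^0$ in (2). It is definably connected in the $\LL$-structure $M$, and its $F$-points are dense in it. For an $F$-point $x$, let $\theta(x)$ be the right coset of the given subgroup containing $\eta(x)$, respectively $x$.

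Since $F\preceq M$, the operation $xy\inv$ is continuous on $X\times X$. Hence every point of $X$ has a neighbourhood on whose $F$-points $\theta$ is constant. So $\theta$ extends to a locally constant definable map on $X$. Its fibres are open and closed in $X$, hence $\LL$-definable by Fact \ref{F:pairs}(5). Thus $\theta$ is constant.
\end{proof}

\begin{prop}\label{P:kernel}
The kernel $C$ of $\Ad:G\to\GL_n(F)$ centralises $\eta(U)$. The group $C/Z(C)$ is $E$-internal if $F=M$, and finite if $F=E$.
\end{prop}

\begin{proof}
If $g\in C$, its centraliser contains $\eta(H)$ for large $N$, by Lemma \ref{L:linear}(1). Hence it contains $\eta(U)$. The Lie part of $C$ factors through $\eta$, by Corollary \ref{C:universal}(1), so its image lies in $C\cap\eta(U)\subseteq Z(C)$. Apply Proposition \ref{P:cosets} to $C$.
\end{proof}

\begin{prop}\label{P:semisimple}
Suppose that $G$ has no non-trivial abelian normal definable subgroup. Then $G$ has a normal definable subgroup $G_1$ such that:
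\begin{itemize}
\item $G_1$ is definably isomorphic to $\bG_1(F)^0$, for a semisimple algebraic group $\bG_1$ over $F$ of adjoint type, possibly trivial;
\item $G/G_1$ is $E$-internal if $F=M$, and finite if $F=E$;
\item the product of $G_1$ and $C_G(G_1)$ is direct and has finite index in $G$.
\end{itemize}
\end{prop}

\begin{proof}
Let $C=\ker\Ad$, so $Z(C)$ is trivial. The normal definable subgroup $G'=C_G(C)$ contains $\eta(U)$, and $\Ad$ is injective on it.

Let $\mathbf R$ be the largest solvable normal subgroup of the Zariski closure of $\Ad(G)$, and let $\bG$ be the quotient of this closure by $\mathbf R$. The identity component $\bG^\circ$ is semisimple with trivial centre. We obtain a definable homomorphism $\rho:G\to\bG(F)$ with Zariski dense image. It is injective on $G'$. Indeed, otherwise take the last term $\mathbf R'$ of the derived series of $\mathbf R$ for which $G'\cap\Ad\inv(\mathbf R')$ is non-trivial. This intersection would be an abelian normal definable subgroup of $G$.

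By Lemma \ref{L:linear}(2), the map $\rho\eta$ is smooth and injective, and the image $\mathfrak g_1$ of its differential is an $n$-dimensional subspace of the Lie algebra of $\bG$. Conjugation by any $g\in G$ lifts to $H$, so $\mathfrak g_1$ is stable under $\rho(G)$, and hence under $\bG$. It is thus the Lie algebra of a connected normal subgroup $\bG_1$ of $\bG$, defined over $F$, and $\bG^\circ=\bG_1\times\bG_1'$ for some $\bG_1'$.

The induced map from $H$ to $(\bG/\bG_1)(F)$ has differential $0$, so it is trivial. Therefore $\rho(G')\cap\bG_1(F)$ contains an $\LL$-definable set of dimension $n=\dim\bG_1$, and is an open subgroup of $\bG_1(F)$. By Lemma \ref{L:connected}(2), it contains $\bG_1(F)^0$. Set
\[ G_1=G'\cap\rho\inv\big(\bG_1(F)^0\big). \]
This subgroup is normal, isomorphic to $\bG_1(F)^0$, and contains $\eta(H)$. The second item follows from Proposition \ref{P:cosets}.

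As $\bG_1(F)^0$ is Zariski dense in $\bG_1$, the centre of $G_1$ is trivial. The group $\bG_1(F)^0\times\bG_1'(F)$ has finite index in $\bG(F)$. Its preimage under $\rho$ lies in $G_1\,C_G(G_1)$, because $\rho$ is injective on the normal subgroup $G_1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) Let $C$ be the kernel of $\Ad:G\to\GL_n(M)$. The group $S=C/Z(C)$ is $E$-internal, and $G$ acts definably on it by conjugation. Differentiating this action on the Lie part of $S$ over $E$ gives a definable homomorphism $G\to\GL_m(E)$.

Let $D\le C$ be the common kernel of the two representations. Then $D/Z(C)$ is the kernel of the adjoint representation of $S$ over $E$. By Proposition \ref{P:kernel}, its centre $D_0/Z(C)$ has finite index in it. The subgroup $D_0$ is normal in $G$, and $[D_0,D_0]\subseteq Z(C)\subseteq Z(D_0)$.

(2) The linear group $G/D$ has a largest solvable normal subgroup $R_1/D$, namely its intersection with that of its Zariski closure. So $R_1$ is definable, and contains every solvable normal subgroup of $G$. The centraliser $R_2$ of the finite group $D/D_0$ in $R_1$ is definable, solvable, normal in $G$, and of finite index in $R_1$. Hence the product $R$ of all solvable normal subgroups of $G$ is a finite extension of $R_2$, and it is solvable and definable.

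Replace $G$ by $G/R$, and let $G_1$ be given by Proposition \ref{P:semisimple} over $M$. The group $G^*=C_G(G_1)$ embeds in $G/G_1$, so it is $E$-internal. An abelian normal subgroup of $G^*$ is normalised by $G_1\times G^*$, so it has finitely many conjugates in $G$. These are normal in $G^*$ and generate a solvable normal subgroup of $G$, which is trivial. Thus Proposition \ref{P:semisimple} applies to $G^*$ over $E$, and gives a subgroup of finite index isomorphic to $\bG_2(E)^0$.

(3) Apply Proposition \ref{P:semisimple} over $M$. Either $G=G_1$, or $G_1$ is trivial and $G$ is $E$-internal. In the latter case apply it again over $E$; this time $G=G_1$, since $G$ is infinite. The adjoint group $\bG_1$ is a direct product of $F$-simple groups, and there can be only one factor.
\end{proof}

\begin{question}
Do the definably simple groups interpretable in a dense pair of $p$-adically closed fields also come from one of the two fields? The proof above uses Lemma \ref{L:connected}, which fails there.
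\end{question}

\section{Frames and the infinitesimal subgroup}\label{S:frames}

We return to both cases for $T$. The Lie part over $M$ misses the directions in which a group varies along $E$, and we now recover them. Generic tuples, charts and smallness refer to $(M,E)$.

Fix a definable group $G$, with $n=\dim_MG$, Lie part $(H,\eta)$ and domain $U$. By Corollary \ref{C:universal}(3), we can write
\[ G=\eta(U)\,h_0(X)\quad\text{with $X\subseteq E^r$ and $h_0$ definable.} \]

\medskip
{\bf In this section, all bases are special and contain a fixed model over which these data are defined.}
\medskip

A \emph{generic pair} $(b;l)$ over $A$ consists of a tuple $b$ generic over $A$ and a tuple $l$ of $E$ which is $\dcll$-independent over $A$. We now enlarge bases only in ways which keep the pairs under consideration generic. Write $\mu^E(l)$ for the set of $E$-points of $\mu(l)$. Fact \ref{F:pairs} has two consequences, which we use constantly.
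\begin{itemize}
\item If $b$ is generic over $A$ and $q$ is any tuple of $E$, then
\[ E\cap\dcl(Abq)=\dcll((A\cap E)q). \]
\item If $(b;l)$ is a generic pair and $Abl\subseteq N$, then $(b',l')$ realises $\tp(b,l/A)$ whenever $l'\in\mu^E(l)$ and $b'\in\mu(b)$ is generic over $A$. Indeed, the $\LL$-types agree, and $Ab'l'$ is special.
\end{itemize}
In particular, a generic pair has conjugates which are generic over any larger base.

\begin{lemma}\label{L:slice2}
Let $(b;l)$ be a generic pair over $A$ and $g\in\dcl(Abl)$. After enlarging $A$, there is a generic pair $(a;k)$ such that
\[ g\in\dcl(Aak),\qquad a\text{ is small over }Ag,\qquad k\in\dcl(Ag),\tag{$\dagger$} \]
and moreover $a\in\dcll(Abl)$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:slice}, after adding a tuple generic over $Ab$, we find $a$ generic over $A$ and small over $Ag$, and $q$ in $E$, with $g\in\dcl(Aaq)$. Replace $(a,q)$ by a conjugate over $Ag$ for which the $\LL$-dimension of $q$ over $Al$ is maximal. Add to $A$ a subtuple of $q$ which is a basis of $q$ over $Al$.

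By maximality, all conjugates of $q$ over $Ag$ now lie in $\dcll(Al)$, so there are finitely many. This finite set is coded by a tuple $d$ of the field, and $q\in\dcll(d)$ as $T$ has Skolem functions. Hence $q\in\dcl(Ag)$. Let $k$ be a basis of $q$ over $A$; then $(\dagger)$ holds.

Finally $a\in\scl(Ab)$, so $a\in\dcll(Ablq')$ for a tuple $q'$ of $E$ independent over $Al$. Add $q'$ to $A$. The tuple $k$ lies in $\dcll(Al)$, so it remains independent.
\end{proof}

\begin{definition}
A \emph{frame} of $g\in G$ over $A$ is a generic pair $(a;k)$ satisfying $(\dagger)$, with $a$ of length $n$. Its \emph{size} is the length of $k$.
\end{definition}

For instance, if $u\in U$ is generic, then $(u;\emptyset)$ is a frame of $\eta(u)$.

\begin{lemma}\label{L:frames}
\begin{enumerate}
\item Every frame has size at most $r$.
\item Let $(a_1;k_1)$ be a frame of $g_1$, and let $g_2\in G\cap\dcl(Abl)$, where $(a_1b;k_1l)$ is a generic pair. Let $(a;k)$ be given by Lemma \ref{L:slice2} for $g_1g_2$, or for $g_2g_1$, and the pair $(a_1b;k_1l)$. Then $(a;k)$ is a frame, the tuples $a$ and $a_1$ are $\LL$-interdefinable over $Abk_1l$, and the tuples $k$ and $k_1$ are $\LL$-interdefinable over $(A\cap E)l$.
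\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $(a;k)$ be a frame of $g=\eta(x)h_0(q)$. Then $a\in\scl(Ax)$, so $x\in M^n$ is generic over $A$. Hence $k\in E\cap\dcl(Axq)\subseteq\dcll(Aq)$.

(2) Over the base $Ak_1lk$, the tuples $a_1$ and $a$ are charts of $g_1$ and of the product. By Lemma \ref{L:product}, $a$ has length $n$ and $(a,b)$ is generic. As $a\in\dcll(Aa_1bk_1l)$, exchange gives the first interdefinability. The second follows from
\[ k\in E\cap\dcl(Aa_1bk_1l)\quad\text{and}\quad k_1\in E\cap\dcl(Ag_1)\subseteq E\cap\dcl(Aabkl).\qedhere \]
\end{proof}

In what follows, put $\Lambda=\eta(H)$. This subgroup shrinks with $N$.

\begin{lemma}\label{L:cosets}
Let $f$ be an $A$-definable map to $G$, defined at a generic pair $(b;l)$.
\begin{enumerate}
\item If $l'\in\mu^E(l)$ and $b'\in\mu(b)$ is generic over $N$, then $f(b',l')\in\Lambda f(b,l')$.
\item If $(b;l)$ is a frame of $f(b,l)$, then each $f(b,l')$ normalises $\Lambda$, and the map $l'\mapsto\Lambda f(b,l')$ is injective on $\mu^E(l)$.
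\end{enumerate}
\end{lemma}

\begin{proof}
Choose $u\in U$ generic over $Ab$, and apply Lemma \ref{L:frames}(2) to the frame $(u;\emptyset)$. We obtain $\eta(u)f(b,l)=h(c,l)$, where $h$ is $A$-definable and $c=\lambda(u,b,l)$ is $\LL$-interdefinable with $u$ over $Abl$. Given $b'$ and $l'$, let $u'\in\mu(u)$ solve
\[ \lambda(u',b,l')=\lambda(u,b',l'). \]
As in Proposition \ref{P:lift}, both $(u,b')$ and $(u',b)$ are generic over $A$. Hence $\eta(u)f(b',l')=\eta(u')f(b,l')$. That is, $f(b',l')=\eta(x)f(b,l')$ with $x=u\inv u'\in H$. This proves (1).

If $(b;l)$ is a frame, then $c$ is also $\LL$-interdefinable with $b$ over $Aul$, by Lemma \ref{L:frames}(2) with the roles exchanged. So $b'\mapsto x$ is a bijection $\mu(b)\to H$, given by an $\LL_{Nl'}$-definable map, and it matches the points generic over $N$. Let $\Lambda_0$ be the image under $\eta$ of the generic points of $H$. We have shown that
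\[ Y_{l'}:=\{f(b',l'):b'\in\mu(b)\text{ generic over }N\}=\Lambda_0f(b,l'). \]
The same argument on the other side gives $Y_{l'}=f(b,l')\Lambda_0$. Since $\Lambda_0$ generates $\Lambda$, the element $f(b,l')$ normalises $\Lambda$.

Suppose that $f(b,l')=\eta(x_0)f(b,l'')$ with $x_0\in H$. Multiplying on the left by $\eta(x)$, with $x$ generic over $Nx_0$, shows that $Y_{l'}$ meets $Y_{l''}$. But the $A$-definable function which recovers $l$ from $f(b,l)$ takes the value $l'$ on $Y_{l'}$ and $l''$ on $Y_{l''}$. Hence $l'=l''$.
\end{proof}

The next result contains Theorem C.

\begin{theorem}\label{T:local}
There are a base $A_0$, a local Lie group $K$ over $E$ and, for every sufficiently large model $N$, a subgroup $\nu=\nu_N$ of $G$ type-definable over $N$ and decreasing with $N$, with the following properties.
\begin{enumerate}
\item There is an exact sequence of relatively definable homomorphisms
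\[ 1\longrightarrow\ker\eta\longrightarrow H\stackrel{\eta}{\longrightarrow}\nu\longrightarrow K\longrightarrow1, \]
and $\ker\eta$ is small and central in $H$.
\item Let $f$ be a map to $G$ definable over a base $A\supseteq A_0$, and defined at a generic pair $(b;l)$ over $A$. For sufficiently large $N$,
\[ f(b',l')\in\nu\,f(b,l)\quad\text{for all $l'\in\mu^E(l)$ and all $b'\in\mu(b)$ generic over $N$.} \]
\item If a definable subgroup of $G$ contains $\nu$, then its space of cosets is discrete. In the o-minimal case it is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $(a_2;k_2)$ be a frame of an element $g_2$ over a base $A_0$, of maximal size $m$. Take an $A_0$-conjugate $(g_1,a_1,k_1)$ such that $(a_1a_2;k_1k_2)$ is a generic pair. By Lemma \ref{L:frames}(2), over a larger base the product $g_1g_2$ has a frame $(a;k)$. Its size is at least $m$, hence exactly $m$. Each of $k_1$, $k_2$, $k$ is $\LL$-definable from the other two with parameters in $E$. We thus get a smooth operation
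\[ \theta:\mu^E(k_1)\times\mu^E(k_2)\to\mu^E(k),\qquad\theta(k_1,k_2)=k, \]
which can be solved uniquely and smoothly for either variable.

Write $g_i=f_i(a_i,k_i)$ and $g_1g_2=f_3(a,k)$, with $f_1$, $f_2$ definable over $A_0$ and $f_3$ over the larger base. Let $Q$ be the quotient by $\Lambda$ of its normaliser in $G$. By Lemma \ref{L:cosets}(2), the classes $\bar f_1(x)$, $\bar f_2(y)$ and $\bar f_3(w)$ of $f_1(a_1,x)$, $f_2(a_2,y)$ and $f_3(a,w)$ define injective maps from the three monads to $Q$.

Let $(a_1',a_2')\in\mu(a_1,a_2)$ be generic over $N$. For $x\in\mu^E(k_1)$ and $y\in\mu^E(k_2)$, we have
\[ f_1(a_1',x)\,f_2(a_2',y)=f_3(a',\theta(x,y)), \]
where $a'\in\mu(a)$ is $\LL$-interdefinable with $a_1'$ over $Na_2'xy$, hence generic over $N$. Lemma \ref{L:cosets}(1) gives
\[ \bar f_1(x)\,\bar f_2(y)=\bar f_3(\theta(x,y)). \]

Define an operation on $K=\mu^E(k)$ by $\theta(x,k_2)\cdot\theta(k_1,y)=\theta(x,y)$. It is smooth, has identity $k$, and can be solved smoothly for either variable. The map $\kappa(w)=\bar g_1\inv\bar f_3(w)\bar g_2\inv$ is injective, and
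\[ \kappa(\theta(x,k_2))=\bar g_1\inv\bar f_1(x),\qquad\kappa(\theta(k_1,y))=\bar f_2(y)\bar g_2\inv. \]
So $\kappa$ is multiplicative. Hence the operation is associative, and $K$ is a local Lie group over $E$. Let $\nu$ be the preimage of $\kappa(K)$ in $G$, that is,
\[ \nu=\bigcup_{y\in\mu^E(k_2)}\Lambda f_2(a_2,y)g_2\inv=\bigcup_{x\in\mu^E(k_1)}g_1\inv f_1(a_1,x)\Lambda. \]
The group $\nu$ and the graph of the projection $\nu\to K$ are type-definable over $N$, so the projection is relatively definable. Its kernel is $\Lambda$. The assertions on $\ker\eta$ are Theorem \ref{T:Lie} and Corollary \ref{C:universal}(2).

(2) The first description of $\nu$ does not involve the frame $(a_1;k_1)$. We may therefore choose that frame anew, generic over $Abl$ as well, and the second description still holds for large $N$.

By Lemma \ref{L:frames}(2), after enlarging $A$ the element $g_1f(b,l)$ has a frame of size $m$. Its second component is $\theta'(k_1,l)$, for a smooth operation $\theta'$ which can be solved for the first variable. Given $l'\in\mu^E(l)$, choose $x\in\mu^E(k_1)$ with
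\[ \theta'(x,l)=\theta'(k_1,l'). \]
Let $a_1'\in\mu(a_1)$ be generic over $Nb'$. As in (1), Lemma \ref{L:cosets}(1), applied to the new frame, shows that
\[ f_1(a_1',k_1)\,f(b',l')\quad\text{and}\quad f_1(a_1',x)\,f(b',l) \]
lie in the same coset of $\Lambda$. Hence $f(b',l')f(b',l)\inv$ has class $\bar g_1\inv\bar f_1(x)$ in $Q$, and lies in $\nu$. Finally $f(b',l)\in\Lambda f(b,l)$, by Lemma \ref{L:cosets}(1).

(3) Let $G_1\supseteq\nu$ be definable. By Corollary \ref{C:universal}(3), we have $G=G_1S$ for an $E$-internal set $S$. Let $A\supseteq A_0$ be a base defining $G_1$ and $S$. Every element of $S$ has the form $f(l)$, with $f$ definable over $A$ and $l$ a tuple of $E$ independent over $A$. By (2), $f$ maps $\mu^E(l)$ into $G_1f(l)$ for large $N$. Now apply Lemma \ref{L:discrete}.
\end{proof}

\begin{example}
For $G=(M/E)\rtimes E^\times$, the group $H$ is the monad of $0$ in $(M,+)$, the kernel of $\eta$ is the dense subgroup $H\cap E$, and $K$ is the monad of $1$ in $E^\times$. Thus all terms of the sequence can be non-trivial at once.
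\end{example}

\begin{remark}
For pure real or $p$-adically closed fields, $H$ and $K$ are semialgebraic. The group configuration argument of \cite{HP94}, which starts from a generic triple $(x,y,xy)$, then identifies them with infinitesimal subgroups of algebraic groups over $M$ and $E$, as in \cite[Section 3]{BM21}. We have not used this.
\end{remark}

\begin{question}
Is every group interpretable in a dense pair the quotient of a group of tuples by a small normal subgroup?
\end{question}

\section{Digression: other dense predicates}\label{S:other}

Let $(M,P)$ be a saturated expansion of an o-minimal field by an infinite set $P$, satisfying the three assumptions of \cite[Section 2]{EGH20}. As shown there, they imply the following.
\begin{enumerate}
\item[(I)] No $\LL$-definable function maps a power of $P$ onto a set containing an interval.
\item[(II)] Every $A$-definable set of tuples is a boolean combination of sets $\bigcup_{q\in P^m}\varphi(M^n,q)$, with $\varphi$ an $\LL_A$-formula.
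\item[(III)] Every open $A$-definable subset of $M^n$ is $\LL_{A\cup P}$-definable.
\end{enumerate}
Besides dense pairs, the examples in \cite{EGH20} include dense independent sets, and the real field with a dense multiplicative subgroup of finite rank, such as $2^{\mathbb Z}3^{\mathbb Z}$.

\begin{theorem}
A field interpretable in $(M,P)$ is either $P$-internal or definably isomorphic to $M$ or $M(\sqrt{-1})$. A non-abelian definably simple group interpretable in $(M,P)$ is either $P$-internal or definably isomorphic to $\bG(M)^0$, for an $M$-simple algebraic group $\bG$.
\end{theorem}

\begin{proof}
Condition (G1) follows from (I) and compactness. For (G2), let $a$ be generic over $A$. By (II), it suffices to show that membership in $X=\bigcup_{q\in P^m}\varphi(M^n,q)$ is constant on the generic points near $a$. A generic point lies in $X$ if and only if it lies in the union $W$ of the interiors of the sets $\varphi(M^n,q)$. By (III), $W$ is $\LL_{A\cup P}$-definable, so $a$ is interior to $W$ or to its complement. Hence $(M,P)$ is generically tame.

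By (III), the closure of $P$ contains an interval, so the field generated by $P$ is dense in $M$. By Corollary \ref{C:universal}(3), a group of dimension $0$ is therefore $P$-internal, and the first assertion follows from Theorem \ref{T:rings}.

For $F=M$, the proofs of Lemma \ref{L:connected} and Proposition \ref{P:semisimple} use only Section \ref{S:Lie} and the $\LL$-definability of open sets. They yield a normal definable subgroup isomorphic to some $\bG(M)^0$, with $P$-internal quotient. This gives the second assertion.
\end{proof}

\end{document}
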